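# Wandering Domains and Value Groups in Non-Archimedean Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedetto proved that over a discretely valued field of residue characteristic zero, every wandering domain of a rational function arises from a nontrivial reduction. We ask which value groups force this conclusion. For rational functions of any degree $d\ge4$, they are exactly the cyclic groups. For polynomials, the theorem extends to many dense groups, including all finitely generated ones, and we find the exact condition in rank one. The positive results rest on a bound for orbits that holds over every field. We also show that, for an individual algebraically closed field, the answer depends on more than its value group and residue field.

---

Sullivan [Sul] showed that every Fatou component of a complex rational function is eventually periodic. Over a non-archimedean field this can fail for a simple reason: if the function has a nonconstant reduction, then a point of the residue field with infinite orbit may give a wandering residue class. This paper concerns the question of when all wandering domains are of that kind.

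The following notation is used throughout.

| | |
|---|---|
| $K$ | a complete, nontrivially valued non-archimedean field |
| $\Gamma_K$ | its value group, written additively as a subgroup of $\mathbb R$ |
| $\mathbb C_K$ | the completion of an algebraic closure of $K$ |
| $\mathbf P$ | the Berkovich projective line over $\mathbb C_K$ |
| $\mathbb H$ | the space $\mathbf P\setminus\mathbb P^1(\mathbb C_K)$, with its hyperbolic metric $\varrho$ |
| $\mathcal F_\phi,\ \mathcal J_\phi$ | the Fatou and Julia sets of $\phi$ in $\mathbf P$ |

A *wandering domain* of $\phi\in\mathbb C_K(z)$ is a component $W$ of $\mathcal F_\phi$ that is not preperiodic. We say that $W$ *arises from reduction* if some $\phi^M(W)$ is a disk whose boundary is a periodic point of type II. Equivalently, in some coordinate an iterate of $\phi$ has nontrivial reduction and $\phi^M(W)$ is a residue class. Otherwise we call $W$ *exotic*.

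Benedetto [Ben2, Theorem B] proved that $\phi\in K(z)$ has no exotic wandering domain if $K$ has residue characteristic zero and $\Gamma_K$ is cyclic. He asked what happens over algebraically closed fields. For cyclic $\Gamma_K$, Trucco [Tru] extended the theorem to tame polynomials over $\mathbb C_K$, and Kiwi [Kiw] treated quadratic rational functions over the completed Puiseux field.

Exotic domains are also known. They can be caused by wild ramification [Ben1]. Lattès maps have them when the value group has rational rank at least two, and Trucco found tame polynomial examples with Fibonacci combinatorics; see [Riv, §1] for both.

Call a nonzero subgroup $\Gamma\subset\mathbb R$ *good* for a class of functions if, whenever $K$ has residue characteristic zero and $\Gamma_K=\Gamma$, no function of the class defined over $\mathbb C_K$ has an exotic wandering domain. Consider the condition

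$$(F_d)\qquad \Gamma\cap M\text{ is a finitely generated group for every finitely generated }\mathbb Z[1/(d-1)!]\text{-module }M\subset\mathbb R.$$

**Theorem A.** *Let $\Gamma$ be a nonzero subgroup of $\mathbb R$, and let $d\ge4$.*

*(a) $\Gamma$ is good for rational functions of degree $d$ if and only if it is cyclic.*

*(b) If $\Gamma$ satisfies $(F_d)$, then it is good for polynomials of degree $d$.*

*(c) If $\Gamma$ has rational rank one, then it is good for polynomials of degree $d$ if and only if $p\Gamma\ne\Gamma$ for every prime $p<d$.*

Every finitely generated group satisfies $(F_d)$. So does the group generated by the reciprocals of the primes, which is therefore good for polynomials but not for rational functions.

The positive statements hold for tame functions in any residue characteristic. They use the next result, which has no hypothesis on the field. Trucco used an estimate of this kind for polynomials, also in order to perturb coefficients.

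**Theorem B.** *Let $\phi\in\mathbb C_K(z)$ be tame of degree at least two. A point of $\mathbb H$ has bounded orbit if and only if it lies in no basin of an attracting cycle. In particular, the chordal diameters of the iterates of a wandering domain are bounded away from zero.*

Theorem A(a) might suggest that an algebraically closed field with no exotic domains must come from a discretely valued one. That is false. Given a sequence $\boldsymbol\lambda=(\lambda_i)_{i\ge1}$ in $\overline{\mathbb Q}^{\,*}$, let $K_{\boldsymbol\lambda}$ be the smallest closed subfield of the Hahn field $\overline{\mathbb Q}((t^{\mathbb Q}))$ containing $\overline{\mathbb Q}$, all $t^q$, and
$$\sum_{i\ge1}\lambda_i\,t^{\,1-3^{-i}}.$$

**Theorem C.** *Each $K_{\boldsymbol\lambda}$ is algebraically closed and embeds isometrically in no field $\mathbb C_{K'}$ with $K'$ discretely valued. Moreover:*

*(a) For some $\boldsymbol\lambda$, a rational function of degree four over $K_{\boldsymbol\lambda}$ has an exotic wandering domain.*

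*(b) For some $\boldsymbol\lambda$, no rational function over $K_{\boldsymbol\lambda}$ has an exotic wandering domain.*

We do not determine the good groups in degrees two and three, or for polynomials in higher rank when $(F_d)$ fails.

Section 1 sets up terminology, and Section 2 proves Theorem B. The negative half of Theorem A is proved in Section 3 and the positive half in Section 4. Section 5 proves Theorem C. Standard facts, cited as (A1)–(A5), are collected in an appendix.

## 1. Tame functions and Fatou disks

All rational functions to be iterated have degree $d\ge2$. A *disk* is a component $D$ of $\mathbf P\setminus\{\zeta\}$, where $\zeta=\partial D$ has type II or III. We write $D(b,r)$ and $\overline D(b,r)$ for the open and closed Berkovich disks, and $\zeta(b,r)$ for their boundary point.

A function is *tame* if its ramification locus lies in the convex hull of its critical points. This is automatic in residue characteristic zero. By (A4), a tame function has at least two critical points.

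**Lemma 1.1.** *Let $\phi$ be tame. There is a finite set $E\subset\mathbb P^1(\mathbb C_K)$, containing the critical points, with the following property. If a disk $D$ misses $E$, then every component of $\phi^{-1}(D)$ is a disk without critical points, mapped bijectively onto $D$.*

*Proof.* Let $T_0$ be the convex hull of the critical points. Its image is a finite tree without points of type IV, so we can choose $E$ whose hull contains $\phi(T_0)$. A component of $\phi^{-1}(D)$ then lies in a component of $\mathbf P\setminus T_0$. The latter is a disk on which $\phi$ is injective, by (A4). ∎

A *Fatou disk* is a disk contained in $\mathcal F_\phi$. The maximal Fatou disks are the components of the complement of the convex hull of $\mathcal J_\phi$. They play the role of the dynamical D-components of [Ben2]. Each classical Fatou point lies in exactly one of them, and $\phi$ maps each of them into another. The boundary of a maximal Fatou disk lies in no Fatou disk.

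**Definition 1.2.** A *wandering sequence* is a sequence $(U_n)_{n\ge0}$ of distinct maximal Fatou disks with $\phi(U_n)\subset U_{n+1}$. It is *exotic* if the points $\partial U_n$ form an infinite set.

**Lemma 1.3.** *Let $\phi$ be tame.*

*(a) If $(U_n)$ is a wandering sequence, then $\phi$ maps $U_n$ bijectively onto $U_{n+1}$ for all large $n$.*

*(b) If $\phi$ has an exotic wandering domain, then it has an exotic wandering sequence.*

*Proof.* For large $n$, the disk $U_{n+1}$ misses $E$. The component of its preimage containing $U_n$ is then a Fatou disk, and hence equals $U_n$. This gives (a).

For (b), take a classical point $b$ in a wandering domain $W$. The maximal Fatou disks $U_n\ni\phi^n(b)$ form a wandering sequence. If it is not exotic, then by (a), $\partial U_M$ is periodic for large $M$. This point has type II, since it bounds infinitely many disks. A periodic point cannot lie in $\phi^M(W)$, so $\phi^M(W)=U_M$. ∎

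## 2. Bounded orbits

**Theorem 2.1.** *Let $\phi$ be tame, and let $x\in\mathbb H$ lie in no basin of an attracting cycle. Then the orbit $x_n=\phi^n(x)$ is bounded in $\mathbb H$.*

*Proof.* (i). Suppose an iterate of $\phi$ maps a disk containing some $x_n$ into itself. By (A3) and (A1), it acts isometrically on that disk and fixes its boundary, so the orbit is bounded. We may therefore assume:

$$\text{no disk containing a point }x_n\text{ is mapped into itself by an iterate of }\phi.\tag{2.1}$$

Take $E$ as in Lemma 1.1, with at least three points, and let $T$ be its convex hull. Call a disk *free* if it misses $E$. Call it *marked* if it contains a point of $E$ and omits at least two. Each component of the preimage of a free disk is free or marked, since it omits the critical points.

A *chain* is a family of nested disks whose boundary points fill a segment. The *length* of a set of disks in a chain is the outer measure of its set of boundary points. A marked disk is determined by a point of $T$ and a direction along $T$. Thus the marked disks form finitely many chains, over which we add lengths. The only chains of infinite length are those shrinking to points of $E$.

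For $e\in E$, choose a small disk $B_e\ni e$, and let $\mathcal R_e$ be the chain of disks $D$ with $e\in D\subset B_e$. We take $B_e$ so small that each such $D$ is marked and each component of $\phi^{-1}(D)$ is a disk containing at most one point of $E$.

Let $\mathcal S$ consist of the marked disks in no $\mathcal R_e$, together with all free or marked disks containing $x_0$. Since $x_0\in\mathbb H$, the set $\mathcal S$ has finite length.

(ii). For a free or marked disk $D$, put $\Theta(D)=\phi^i(D)$ if $\phi(D),\dots,\phi^{i-1}(D)$ are free and $\phi^i(D)$ is marked, where $i\ge1$. If there is no such $i$, leave $\Theta(D)$ undefined. We claim that $\Theta$ sends a subset of finite length of a chain to a set of finite length.

Let $I_i$ be the set of disks $D$ in the chain for which $\phi(D),\dots,\phi^{i-1}(D)$ are free. It is closed under passing to smaller disks, so the sets $I_i\setminus I_{i+1}$ are disjoint intervals. On $I_i\setminus I_{i+1}$ we have $\Theta=\phi^i$ wherever $\Theta$ is defined.

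On the boundary points of these disks, $\phi^i$ is $d$-Lipschitz, because its first step is $d$-Lipschitz and the others are isometries. Finally, all but finitely many points of $T$ bound at most two marked disks. Hence $\Theta$ multiplies length by at most $2d$.

(iii). Let $\mathcal V$ be the set of disks in $\bigcup_e\mathcal R_e$ that contain some $x_n$. For $D\in\mathcal V$, let $n(D)$ be the least such $n$. We show that $\mathcal V$ has finite length.

Given $D\in\mathcal V\setminus\mathcal S$, pull it back along the orbit from time $n(D)$. Stop at the first marked pullback, or at time $0$. The resulting disk $D'$ satisfies $\Theta(D')=D$. Either $D'\in\mathcal S$, or $D'\in\mathcal V$ and $n(D')<n(D)$.

Repeating this gives disks $D=D^0,D^1,\dots,D^m$ with $D^m\in\mathcal S$ and $\Theta(D^{i+1})=D^i$. The disks $D^0,\dots,D^{m-1}$ lie in $\mathcal V$, and the times $n(D^i)$ strictly decrease.

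Suppose that $D^i$ and $D^j$ lie in the same $\mathcal R_e$, with $i<j<m$. They are then nested. The inclusion $D^j\subset D^i$ contradicts $n(D^j)<n(D^i)$. The inclusion $D^i\subset D^j$ contradicts (2.1). Therefore $m\le\#E$, and
$$\mathcal V\subset\bigcup_{m=0}^{\#E}\Theta^m(\mathcal S).$$

By (ii), $\mathcal V$ has finite length. In particular, the orbit avoids some disk about each point of $E$. The projections of the $x_n$ to $T$ are therefore bounded.

(iv). It remains to bound $\varrho(x_n,T)$, which is the length of the chain of free disks containing $x_n$. Pull each disk $D$ of this chain back along the orbit until it becomes marked or reaches time $0$. Let $j(D)$ be the stopping time, and let $D^*\in\mathcal S\cup\mathcal V$ be the disk obtained.

The function $j$ is nondecreasing in $D$, and $D\mapsto D^*$ is isometric on each interval where $j$ is constant. The map is also injective. Indeed, if $D_1\subsetneq D_2$ and $D_1^*=D_2^*$, then $j(D_1)<j(D_2)$ and
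$$\phi^{\,j(D_2)-j(D_1)}(D_2)=D_1,$$
contrary to (2.1). Hence $\varrho(x_n,T)$ is at most the length of $\mathcal S\cup\mathcal V$. ∎

Call a wandering sequence *normalized* if:

- $U_n=D(b_n,r_n)\subset\overline D(0,1)$ contains no pole or critical point;
- $\phi$ maps each $U_n$ bijectively onto $U_{n+1}$;
- $\delta=\inf r_n$ is positive.

**Lemma 2.2.** *Every wandering sequence of a tame function becomes normalized after a change of coordinate and the removal of finitely many terms. For a polynomial, the change of coordinate can be affine.*

*Proof.* Arrange that $U_0$ contains $\mathbf P\setminus\overline D(0,1)$. For a polynomial, use instead the maximal Fatou disk about $\infty$, which maps into itself and so is not among the $U_n$. By Lemma 1.3, the first two conditions hold for large $n$.

The points $\partial U_n$ then form an orbit that enters no Fatou disk. Such an orbit lies in no attracting basin, and Theorem 2.1 gives the third condition. ∎

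An orbit in an attracting basin converges to a classical cycle and is unbounded. Theorem B therefore follows from Theorem 2.1 and Lemma 2.2. We next deduce that wandering sequences survive perturbation.

**Lemma 2.3.** *Let $(U_n)$ be a normalized wandering sequence of a tame function $\phi$. Let $\psi$ have the same degree and sufficiently close coefficients.*

*(a) $\psi$ maps each $U_n$ bijectively onto $U_{n+1}$.*

*(b) If $\psi$ is tame, then $U_n$ is a maximal Fatou disk of $\psi$ for all large $n$.*

*Proof.* We may assume that the chordal distance from $\phi(z)$ to $\psi(z)$ is less than $\delta/2$ for all classical $z$. Then $|\psi-\phi|<\delta/2$ on $U_n$, and comparing power series gives (a).

By (A2), $U_n\subset\mathcal F_\psi$. Let $V_n\supset U_n$ be the maximal Fatou disk of $\psi$. We claim that for large $m$, all iterates of $\psi$ are injective on $V_m$. If the $V_n$ are distinct, this is Lemma 1.3(a). Otherwise $V_m=V_{m+N}$ for some $N\geq 1$. Then $V_m$ contains $\partial U_m$, whose orbit is bounded, and the claim follows from (A3).

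Suppose $V_m\ne U_m$. Choose a disk $W$ with $U_m\subsetneq W\subset V_m$ and $\varrho(\partial W,\partial U_m)<\log2$. Each $\psi^j(W)$ is a disk whose boundary is within $\log(2/\delta)$ of $\zeta(0,1)$. Its classical points therefore form a union of open chordal balls of radius $\delta/2$.

By induction, $\phi^j(W)\subset\psi^j(W)$ for all $j$. These disks omit $\mathcal J_\psi$, so $W\subset\mathcal F_\phi$ by (A2). This contradicts the maximality of $U_m$. ∎

## 3. Existence of exotic wandering domains

In this section, the residue field of $K$ is algebraically closed of characteristic zero. We fix $t\in K$ with $0<|t|<1$, and put $v(z)=\log|z|/\log|t|$. For functions on a given set, $f\approx g$ means that $\sup|f/g-1|<1$.

As in [Ben1], we find a parameter by successive approximation. Each family $\phi_a$ below is either a polynomial in $(a,z)$ or of the form $a+\psi(z)$, and is defined over $K$. Put
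$$H_N(a,u)=\phi_a^N(a+u).$$
This function is analytic on any bidisk on which it is finite.

**Definition 3.1.** A *window* is a tuple $(N,c,\rho,\alpha,\beta)$, with $c\in K$, $\rho\in|K^*|$, and $\alpha,\beta\in K^*$ of equal absolute value, such that on the bidisk $|a-c|,|u|<\rho$,
$$H_N(a,u)=\alpha u+\beta(a-c)+\text{terms of higher order}$$
is a power series bounded by $|\alpha|\rho$.

On this bidisk,
$$|H_N(a,u)-\alpha u-\beta(a-c)|\le|\alpha|\max\{|u|,|a-c|\}^2/\rho.\tag{3.1}$$
In particular, for $|a-c|<\rho$, the iterate $\phi_a^N$ maps $D(a,\rho)$ bijectively onto $D(0,|\alpha|\rho)$. Since $H_0=a+u$, every tuple $(0,0,\rho,1,1)$ is a window.

**Lemma 3.2.** *Let $\rho'\in|K^*|$ and $R>0$.*

*(a) Let $P$ be a power series over $K$ on the open bidisk of radius $\rho'$ about $(c^*,0)\in K^2$. Suppose that $P$ is bounded by $R$, vanishes at the center, and has both linear coefficients of absolute value $R/\rho'$. If $\sup|H_{N'}-P|<R$ on the bidisk, then there is a window $(N',c',\rho',\alpha',\beta')$ with $|c'-c^*|<\rho'$ and $|\alpha'|\rho'=R$.*

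*(b) Let $(N,c,\rho,\alpha,\beta)$ be a window with $\rho'<\rho$. On the set*
$$\Omega=\{(a,u):|a-c|=\rho',\ |u|<\rho'\},$$
*put $x=\alpha u+\beta(a-c)$, so that $H_N\approx x$. Suppose that*
$$\sup_\Omega|H_{N'}-\gamma x^m-\kappa(a-c)^\nu|<R,$$
*where $\gamma,\kappa\in K^*$, $m\in\mathbb Z\setminus\{0,1\}$, $\nu\in\{0,1\}$, and both subtracted terms have absolute value $R$ on $\Omega$. Then there is a window $(N',c',\rho',\alpha',\beta')$ with $|c'-c|=\rho'$ and $|\alpha'|\rho'=R$.*

*Proof.* (a). By the Cauchy estimates, both partial derivatives of $H_{N'}$ have absolute value $R/\rho'$ throughout the bidisk. Also $|H_{N'}(c^*,0)|<R$. Hensel's lemma gives a zero $c'\in K$ of $H_{N'}(\cdot,0)$ in $D(c^*,\rho')$. Expanding about $(c',0)$ gives the window.

(b). Every unit of $K$ has roots of all orders in $K$. Hence $\gamma\beta^m\lambda^{m-\nu}=-\kappa$ has a solution $\lambda\in K$, and $|\lambda|=\rho'$. The function $P=\gamma x^m+\kappa(a-c)^\nu$ vanishes at $(c+\lambda,0)$, where
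$$\partial_aP=(\nu-m)\kappa\lambda^{\nu-1},\qquad \partial_uP=-m(\alpha/\beta)\kappa\lambda^{\nu-1}.$$
Both have absolute value $R/\rho'$, so (a) applies. ∎

**Lemma 3.3.** *Let $(N_i,c_i,\rho_i,\alpha_i,\beta_i)$, for $i\ge1$, be windows such that $\rho_i$ strictly decreases to $\rho>0$, $|c_{i+1}-c_i|=\rho_{i+1}$, and the numbers $|\alpha_i|\rho_{i+1}$ are distinct. Let $a\in K$ lie in every $D(c_i,\rho_i)$. If every disk $D(0,|\alpha_i|\rho_i)$ meets $\mathcal J_{\phi_a}$, then $D(a,\rho)$ is an exotic wandering domain of $\phi_a$.*

Such an $a$ exists when $K$ is spherically complete, since the closed disks $\overline D(c_i,\rho_{i+1})$ are nested.

*Proof.* We have $|a-c_i|=\rho_{i+1}>\rho$. By (3.1), $\phi_a^{N_i}$ maps $\overline D(a,\rho)$ into the circle $|z|=|\alpha_i|\rho_{i+1}$. These circles are disjoint. Thus $\xi=\zeta(a,\rho)$ has infinite orbit, and by (A2) every open disk in $\overline D(a,\rho)$ is a Fatou disk.

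On the other hand, each $D(a,\rho_i)$ meets the Julia set, because its image $D(0,|\alpha_i|\rho_i)$ does. By compactness, so does $\overline D(a,\rho)$. Hence $\xi$ is a Julia point. Therefore $D(a,\rho)$ is a Fatou component whose boundary is not preperiodic. ∎

The first construction starts from a function that acts on a segment as the tent map, as a Lattès map does. Each step alters the reduction at one more periodic point of the segment. Related surgeries on periodic points appear in [AC] and [Luo].

**Theorem 3.4.** *Let $K$ be spherically complete, and suppose that $1/n\in v(K^*)$ for infinitely many odd $n$. Let $d\ge4$ and*
$$\psi(z)=z^2+t^2z^{-2}+t^2z^{d-2}.$$
*Then for some $a\in K$, the disk $D(a,|t|)$ is an exotic wandering domain of the degree $d$ function $\phi_a=a+\psi$.*

*Proof.* (i). Let $\tau(s)=\min\{2s,2-2s\}$. On a circle $v(z)=s\in[0,1]$ with $s\ne1/2$, we have $\psi\approx z^2$ or $\psi\approx t^2z^{-2}$. In either case $v(\psi(z))=\tau(s)$.

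Choose odd integers $3\le n_1<n_2<\cdots$ with $1/n_i\in v(K^*)$. Put $q_0=0$, $q_i=1-1/n_i$, and $\rho_i=|t|^{q_i}$. We construct windows $(N_i,c_i,\rho_i,\alpha_i,\beta_i)$ with
$$|\alpha_i|=1,\qquad |c_{i+1}-c_i|=\rho_{i+1},$$
starting from $(0,0,1,1,1)$. Suppose they have been found up to index $i$.

(ii). Write $n=n_{i+1}$. The fractions $2j/n\in[0,1]$ with $\gcd(j,n)=1$ correspond to the elements of $(\mathbb Z/n)^*/\{\pm1\}$. The map $\tau$ acts on them as multiplication by $2$, and so permutes them. The largest is $q_{i+1}$. Its orbit is therefore a cycle
$$s_0=q_{i+1},\ s_1,\ \dots,\ s_h=q_{i+1},$$
with $0<s_l<q_{i+1}$ for $0<l<h$. Every $s_l$ has denominator exactly $n$, so none equals $1/2$ or any of $q_0,\dots,q_i$.

(iii). Define $\Omega$ and $x$ as in Lemma 3.2(b), using the $i$th window and $\rho'=\rho_{i+1}$. On $\Omega$, we have $|a-c_j|=\rho_{j+1}$ for all $j\le i$. Put $z_0=H_{N_i}(a,u)\approx x$.

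Suppose that $z_{l-1}$ is an iterate of $a+u$ with $v(z_{l-1})=s_{l-1}$ and $z_{l-1}\approx\text{const}\cdot x^{\pm2^{l-1}}$. Then $w=\psi(z_{l-1})$ satisfies
$$v(w)=s_l,\qquad w\approx\text{const}\cdot x^{\pm2^l}.$$

If $l<h$, choose $j\le i$ with $q_j<s_l<q_{j+1}$, and put
$$z_l=\phi_a^{N_j+1}(z_{l-1})=H_{N_j}(a,w).$$
Since $|a-c_j|<|w|<\rho_j$, estimate (3.1) gives $z_l\approx\alpha_jw$. This continues the induction on $l$.

If $l=h$, put $z_h=H_{N_i}(a,w)$. Now (3.1) gives
$$|z_h-\alpha_iw-\beta_i(a-c_i)|\le\rho_{i+1}^2/\rho_i.$$
Lemma 3.2(b), with $m=\pm2^h$, $\nu=1$ and $R=\rho_{i+1}$, supplies the next window.

(iv). Choose $a$ in all the disks $D(c_i,\rho_i)$. Then $\phi_a$ has reduction $z^2$, so $\zeta(0,1)$ is a Julia point. So is its preimage $\zeta(0,|t|)$, which lies in every $D(0,\rho_i)$. Lemma 3.3 applies with $\rho=|t|$. ∎

The polynomial construction uses Fibonacci combinatorics, as in Trucco's examples. We give a full proof because we must control both the degree and the value group.

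**Theorem 3.5.** *Let $K$ be spherically complete, let $d\ge4$, and suppose that $\mathbb Z[1/p]\subset v(K^*)$ for some prime $p<d$. Then some polynomial in $K[z]$ of degree $d$ has an exotic wandering domain.*

*Proof.* (i). Put $\ell=p$ if $p$ is odd, and $\ell=4$ if $p=2$. If $\ell<d$, set
$$\phi_a(z)=a+t^{-1}z^\ell(1-z^{d-\ell}),\qquad g=1,\quad B=t^{-1},\quad r_{-1}=|t|^{-1},\quad r_0=1.$$
Otherwise $\ell=d=4$, and we set
$$\phi_a(z)=1-t^{-2}z^2(z-1)^2+(a-1)z^2(3-2z),\qquad g=2,\quad B=-t^{-6},\quad r_{-1}=1,\quad r_0=|t|.$$
In the second family, $0$ and $1$ are simple critical points, and $0\mapsto1\mapsto a$. In both families, for each $0<r<r_0$,
$$\phi_a^g(z)-a\approx Bz^\ell\qquad\text{on }\{|a|\le1,\ |z|=r\}.\tag{3.2}$$

Apply Lemma 3.2(a) to $H_1$. In the first family take $c^*=1$ and $P=H_1-a$. In the second take $c^*=t$ and $P=1-(a+u)^2/t^2$. We obtain a window $(1,c_1,\rho_1,\alpha_1,\beta_1)$ with
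$$|c_1|=\rho_1=r_0,\qquad|\alpha_1|\rho_1=r_{-1}.$$
As window number $0$, take $(0,0,\rho_0,1,1)$ with $\rho_0>\rho_1$.

(ii). Define $r_1<r_0$ by $|B|r_1^\ell=\rho_1$. For $i\ge1$, define $r_{i+1}$ and $\rho_{i+1}$ by
$$(r_{i+1}/r_i)^\ell=r_i/r_{i-2},\qquad \rho_{i+1}=|B|r_{i+1}^\ell.$$
These numbers lie in $|K^*|$, and $\rho_{i+1}/\rho_i=r_i/r_{i-2}$.

The positive numbers $\delta_i=\log(r_i/r_{i+1})$ satisfy $\ell\delta_i=\delta_{i-1}+\delta_{i-2}$. As $\ell\ge3$, they decay geometrically. Hence $r_i$ and $\rho_i$ strictly decrease to positive limits.

(iii). We construct windows of radii $\rho_i$ with $|c_{i+1}-c_i|=\rho_{i+1}$ and $|\alpha_i|\rho_{i+1}=r_i$. Windows $0$ and $1$ have these properties. Given the windows up to index $i\ge1$, define $\Omega$ and $x$ from the $i$th window with $\rho'=\rho_{i+1}$. On $\Omega$ we have $|x|=r_i$, so (3.2) gives
$$w:=\phi_a^g(H_{N_i}(a,u))-a\approx Bx^\ell,\qquad|w|=\rho_i.$$

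Also $a-c_{i-1}\approx c_i-c_{i-1}$. For $N_{i+1}=N_i+g+N_{i-1}$ we have $H_{N_{i+1}}(a,u)=H_{N_{i-1}}(a,w)$. Thus (3.1) gives
$$\sup_\Omega\bigl|H_{N_{i+1}}-\alpha_{i-1}Bx^\ell-\beta_{i-1}(c_i-c_{i-1})\bigr|<|\alpha_{i-1}|\rho_i=r_{i-1}.$$
Lemma 3.2(b), with $m=\ell$ and $\nu=0$, gives a window with $|\alpha_{i+1}|\rho_{i+1}=r_{i-1}$. Equivalently, $|\alpha_{i+1}|\rho_{i+2}=r_{i+1}$.

(iv). Choose $a$ in all the disks $D(c_i,\rho_i)$. For $j\ge1$, the map $\phi_a^g$ sends $D(0,r_j)$ onto $D(a,\rho_j)$, and $\phi_a^{N_j}$ sends that disk onto $D(0,r_{j-2})$. It follows that every $D(0,r_j)$ has an iterated image containing $D(0,r_{-1})$.

The orbit of $0$ is bounded, since $|\phi_a^{g+N_i}(0)|=r_i$. The points with $r_0<|z|<r_{-1}$ escape to $\infty$. Therefore $D(0,r_{-1})$ meets the Julia set, and so does each $D(0,r_j)$. Lemma 3.3 applies. ∎

**Example 1.** This is a version of the known Lattès example. Suppose $\Gamma_K$ has rational rank at least two, and choose $b\in K$ with $s=v(b)\in(0,1)$ irrational. The function $\psi$ of Theorem 3.4 acts as $\tau$ on the segment from $\zeta(0,1)$ to $\zeta(0,|t|)$. The dyadic points eventually map to the Julia point $\zeta(0,1)$, so the whole segment lies in $\mathcal J_\psi$.

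The images of $D(b,|b|)$ lie in the distinct circles $v(z)=\tau^n(s)$. Hence $D(b,|b|)$ is an exotic wandering domain.

*Proof of the "only if" statements in Theorem A.* Take $K$ to be the Hahn field over $\mathbb C$ with value group $\Gamma$. It is spherically complete. Part (c) follows from Theorem 3.5.

For (a), Example 1 covers rank at least two. If $\Gamma$ has rank one and is not cyclic, then $v(K^*)$ contains $1/n$ for infinitely many $n$. Either the odd parts of these $n$ are unbounded, and Theorem 3.4 applies, or $v(K^*)\supset\mathbb Z[1/2]$, and Theorem 3.5 applies. ∎

## 4. Value groups that exclude exotic domains

The field $K$ is again arbitrary. We first describe lengths in the tree of a polynomial; compare [DM] and [Tru].

Let $\phi$ be a tame polynomial whose filled Julia set $\mathcal K\subset\mathbf P$ is not a closed disk. Let $X$ be the set of points $\zeta(b,r)\notin\mathcal K$ for which $\overline D(b,r)$ meets $\mathcal K$. It is totally invariant, and we order it by inclusion of closed disks.

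By a *direction* at $\zeta(b,r)$ we now mean a disk $D(b',r)\subset\overline D(b,r)$. It is *occupied* if it meets $\mathcal K$. A point of $X$ is *special* if it has an unoccupied direction containing a critical point. Each critical point gives at most one special point. A *vertex* is a point in the grand orbit of a special point.

Let $D_0$ be the smallest closed disk containing $\mathcal K$, and let $\zeta_0$ be its boundary. Total invariance of $\mathcal K$ shows that $\phi(D_0)\supsetneq D_0$ and that $\phi$ has degree $d$ on $D_0$. Thus $\phi$ maps the ray $[\zeta_0,\infty)$ injectively into itself, with fundamental domain $[\zeta_0,\phi(\zeta_0))$. Every orbit in $X$ eventually lies on this ray. By compactness of $\mathcal K$ and minimality of $D_0$, the point $\zeta_0$ has at least two occupied directions.

**Lemma 4.1.** *(a) Suppose $\zeta\in X$ has an occupied direction, and a second direction that is occupied or contains a critical point. Then $\zeta$ is a vertex.*

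*(b) There are positive numbers $\ell_1,\dots,\ell_m$ such that the distance between any two vertices $\zeta<\zeta'\le\zeta_0$ is a combination of the $\ell_i$ with nonnegative coefficients in $\mathbb Z[1/(d-1)!]$.*

*Proof.* (a). If the second direction is unoccupied, then $\zeta$ is special. Otherwise, let $\zeta'$ be the last point of the orbit of $\zeta$ with $j\ge2$ occupied directions, and let $e$ be the local degree at $\zeta'$.

These $j$ directions are the preimages at $\zeta'$ of the unique occupied direction at $\phi(\zeta')$, so their degrees sum to $e$. By (A4) they contain $e-j$ critical points, whereas the closed disk of $\zeta'$ contains $e-1$. Hence $\zeta'$ is special.

(b). By (a), $\zeta_0$ is a vertex. Each grand orbit in $X$ meets $[\zeta_0,\phi(\zeta_0))$ once. The vertices therefore cut this segment into finitely many pieces, and we let $\ell_1,\dots,\ell_m$ be their lengths.

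A segment $[\zeta,\zeta']\subset X$ with $\zeta<\zeta'$ is mapped injectively into the ray by some iterate, so it contains finitely many vertices. Call it an *edge* if its vertices are exactly its endpoints. Then $\phi$ maps edges onto edges.

By (a) and (A4), the local degree is constant on the interior of an edge, and $\phi$ multiplies the length of the edge by that degree. Below $\zeta_0$ the degree is less than $d$, since the degrees on the occupied directions at $\zeta_0$ sum to $d$. The images of an edge below $\zeta_0$ stay below $\zeta_0$ until one of them is a piece of $[\zeta_0,\phi(\zeta_0)]$. Its length is thus some $\ell_i$ divided by a product of positive integers less than $d$. ∎

**Theorem 4.2.** *Let $\phi\in\mathbb C_K(z)$ be tame of degree $d$. Suppose that either*

*(a) $\Gamma_K$ is cyclic, or*

*(b) $\phi$ is a polynomial and $\Gamma_K$ satisfies $(F_d)$.*

*Then $\phi$ has no exotic wandering sequence, and hence no exotic wandering domain.*

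*Proof.* (i). Let $U_n=D(b_n,r_n)$ be a wandering sequence, normalized by Lemma 2.2. Let $Z$ be the set of finite critical points and poles, and put
$$s_n=\min_{c\in Z}|b_n-c|/r_n\ge1.$$

We claim that $\liminf s_n=1$. Otherwise there is $s>1$ such that $D(b_n,sr_n)$ misses $Z$ for all large $n$. By (A4) and (A1), $\phi$ maps each of these disks onto the next. They are then Fatou disks by (A2), contrary to the maximality of $U_n$.

(ii). Write $\phi'(z)=\kappa\prod_{c\in Z}(z-c)^{m_c}$. Choose a finite extension $L$ of $K$ containing:

- the coefficients of a function $\psi$ as in Lemma 2.3;
- a point of $U_0$;
- an element of absolute value $|\kappa|$;
- for each $c\in Z$, a point $c'$ with $|c-c'|<\delta$.

By Lemma 2.3(a), we may take the centers to be $b_n=\psi^n(b_0)\in L$. Then $|b_n-c|=|b_n-c'|\in|L^*|$, and so $r_{n+1}/r_n=|\phi'(b_n)|\in|L^*|$. Consequently
$$s_nr_n\in|L^*|\quad\text{and}\quad s_nr_0\in|L^*|\qquad\text{for all }n.\tag{4.1}$$

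(iii). In case (a) we conclude as in [Ben2]. Since $|L^*|$ is discrete, (i) and (4.1) show that $s_n=1$ for infinitely many $n$. For these $n$,
$$\partial U_n=\zeta(c,r_n)\quad\text{with }c\in Z\text{ and }r_n\in|L^*|\cap[\delta,1].$$
There are finitely many such points, so the orbit $(\partial U_n)$ is finite.

(iv). In case (b), each closed disk $\overline D(b_n,r_n)$ maps onto the next, and so lies in $\mathcal K$. If $\mathcal K$ is a closed disk, then $\mathcal J_\phi$ is one point and there is nothing to prove. Assume it is not.

Suppose that $s_n=1$ infinitely often. Then $\partial U_m=\zeta(c,r_m)$ and $\partial U_n=\zeta(c,r_n)$ for some $c$ and some $m\ne n$. The radii are equal, since otherwise one of these boundary points would lie in a Fatou disk. Again the orbit $(\partial U_n)$ is finite.

(v). In the remaining case we may assume that $s_n>1$ for all $n$. Call $n$ a *record* if $s_n<s_j$ for all $j<n$. By (i), there are infinitely many records, and $s_n\to1$ along them.

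At a record $n$, the iterate $\phi^n$ maps $\zeta(b_0,s_nr_0)$ to $\zeta(b_n,s_nr_n)$. The latter point is not in $\mathcal K$, by maximality of $U_n$. Its direction containing $b_n$ is occupied, and another direction contains a critical point. By Lemma 4.1(a), both points are vertices.

For large records $n<n'$, Lemma 4.1(b) now gives
$$0<\log(s_n/s_{n'})=\sum_iq_i\ell_i,\qquad 0\le q_i\in\mathbb Z[1/(d-1)!].$$
Let $M$ be the $\mathbb Z[1/(d-1)!]$-module generated by the $\ell_i$. By (4.1), the displayed number lies in $\Lambda=\Gamma_L\cap M$. This group is finitely generated, by $(F_d)$ and the finiteness of $[\Gamma_L:\Gamma_K]$.

Fix a $\mathbb Q$-basis of $\mathbb QM$, and let $\|\cdot\|$ be the sum of the absolute values of the coordinates. The elements of $\Lambda$ have bounded denominators, so the norms of the nonzero ones are bounded below. But the $q_i$ are nonnegative, so
$$\|\log(s_n/s_{n'})\|\le\sum_iq_i\|\ell_i\|\le\Bigl(\max_i\frac{\|\ell_i\|}{\ell_i}\Bigr)\log(s_n/s_{n'}).$$
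The right side tends to zero, a contradiction. ∎

This proves the "if" statement of Theorem A(a), and all of part (b). For (c), scale so that $\mathbb Z\subset\Gamma\subset\mathbb Q$. The condition $p\Gamma\ne\Gamma$ says that the power of $p$ in the denominators of $\Gamma$ is bounded. For $M$ as in $(F_d)$, the module $M\cap\mathbb Q$ lies in $\frac1e\mathbb Z[1/(d-1)!]$ for some $e\geq 1$. If $p\Gamma\ne\Gamma$ for all $p<d$, then $\Gamma\cap M$ has bounded denominators, and $(F_d)$ holds. Theorem A is proved.

## 5. Heights and individual fields

Let $h$ denote the logarithmic Weil height on $\mathbb P^1(\overline{\mathbb Q})$. For an object defined over $\overline{\mathbb Q}(y)$, a subscript $\lambda$ denotes specialization at $y=\lambda$.

**Lemma 5.1.** *Let $R\in\overline{\mathbb Q}(y)(z)$ be nonconstant. Suppose that the points $x_n=R^n(0)$ are distinct, with $x_1=1$ and $x_2=\infty$. Let $G$ be a binary form over $\overline{\mathbb Q}(y)$ vanishing at no $x_n$. If $\lambda\in\overline{\mathbb Q}$ has sufficiently large height and degree, then $G_\lambda$ vanishes at no point of the orbit of $0$ under $R_\lambda$.*

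*Proof.* Let $e=\deg R$ and $\eta=1+h(\lambda)$. Outside a finite set of $\lambda$, we have $\deg R_\lambda=e$ and $R_\lambda^n(0)=x_n(\lambda)$. Standard height estimates (see [CS]) give a constant $C$, independent of such $\lambda$, for which the roots of $G_\lambda$ have height at most $C\eta$ and
$$h(R_\lambda(x))\ge e\,h(x)-C\eta\qquad\text{for all }x.\tag{5.1}$$
Each single value of $n$ excludes only finitely many $\lambda$.

(i). Suppose all the $x_n$ are constant. Then $R$ has constant coefficients, so the $x_n$ lie in one number field. Each excluded $\lambda$ is a root of a nonzero polynomial of bounded degree over a fixed number field. Thus any $\lambda$ of large degree works. From now on, assume that some $x_n$ is nonconstant.

(ii). Suppose $e\ge2$. We claim that the degrees of the $x_n\in\overline{\mathbb Q}(y)$ are unbounded. Otherwise $0$ has canonical height zero and infinite orbit. Baker's theorem [Bak] says that this is possible only if $R$ is conjugate, over a finite extension, to a function with constant coefficients.

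In that coordinate the points of canonical height zero are the constants. Since $0,1,\infty$ belong to the orbit, the conjugacy is constant. Then all the $x_n$ are constant, a contradiction.

Choose $n_0$ with $\deg x_{n_0}>C$. If $h(\lambda)$ is large, then $h(x_{n_0}(\lambda))>C\eta$. By (5.1), the same inequality holds for all $n\ge n_0$. Only finitely many $n$ remain.

(iii). Suppose $e=1$. Then $R(z)=(1+\kappa z)/(1-z)$ with $\kappa$ nonconstant. A multiplier $\omega$ of $R_\lambda$ satisfies $\omega+\omega^{-1}=\kappa(\lambda)-1$. Hence $h(\omega)\ge\eta/3$ when $h(\lambda)$ is large.

The number $\omega^n$ is a cross-ratio of $x_n(\lambda)$, $0$, and the two fixed points of $R_\lambda$. The fixed points have height $O(\eta)$, so
$$h(x_n(\lambda))\ge n\eta/3-O(\eta).$$
Again only boundedly many $n$ remain. ∎

*Proof of Theorem C.* Put $q_i=1-3^{-i}$ and $a=\sum\lambda_it^{q_i}$. Let $F$ be the countable field generated over $\overline{\mathbb Q}$ by the powers $t^q$. Then $F(a)$ is dense in $K_{\boldsymbol\lambda}$.

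(i). The field $K_{\boldsymbol\lambda}$ is complete, its value group is divisible, and its residue field is algebraically closed of characteristic zero. It is therefore algebraically closed.

Suppose it embeds in $\mathbb C_{K'}$ with $K'$ discretely valued. Then $\mathbb C_{K'}$ is the closed span of the rational powers of a uniformizer $u$, over an algebraically closed coefficient field $k$. Write $t=cu^\nu(1+\varepsilon)$ with $c\in k^*$ and $|\varepsilon|<1$. Each $t^q$ is a $k$-multiple of $u^{\nu q}(1+\varepsilon)^q$, and $|(1+\varepsilon)^q-1|\le|\varepsilon|$. By successive approximation, the $k$-span of the $t^q$ is dense.

Choose a finite combination $f$ of the $t^q$ with $|a-f|<|t|$. Then for every $i$,
$$v\Bigl(f-\sum_{j\le i}\lambda_jt^{q_j}\Bigr)=q_{i+1}.$$
Thus every $q_{i+1}$ is an exponent of $f$, which is absurd. This also shows that $a$ is transcendental over $F$.

(ii). For part (a), carry out the proof of Theorem 3.4 with $d=4$ and $n_i=3^i$. The $i$th window can be constructed over the complete field $\overline{\mathbb Q}((t^{1/3^i}))$. Since $v(c_i-c_{i-1})=q_i$, we have
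$$c_i-c_{i-1}\equiv\lambda_it^{q_i}\pmod t$$
for some $\lambda_i\in\overline{\mathbb Q}^{\,*}$. The resulting series $a$ lies in every $D(c_i,\rho_i)$. Hence $a+\psi$ has an exotic wandering domain over $K_{\boldsymbol\lambda}$.

(iii). For part (b), let $s$ be an indeterminate. A *test* is a triple $(\psi,b,r)$, where $\psi\in F(s)(z)$ has degree at least two, $b\in F(s)$, and $r$ is a positive rational number. Write $b_n=\psi^n(b)$, and let $\psi_a$ be the specialization at $s=a$. Say that $a$ *fails* the test if both of the following hold:

- all images of $D(b(a),r)$ under the iterates of $\psi_a$ lie in $\overline D(0,1)$;
- the maximal Fatou disks of $\psi_a$ containing the points $b_n(a)$ form an exotic wandering sequence.

Suppose some function over $K_{\boldsymbol\lambda}$ has an exotic wandering domain. By Lemmas 1.3, 2.2 and 2.3, a function over $F(a)$ has a normalized exotic wandering sequence, so $a$ fails some test. There are countably many tests. It is enough, given $\lambda_1,\dots,\lambda_{i-1}$, to choose $\lambda_i\ne0$ so that $a$ passes the $i$th test whatever the later coefficients are.

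Let $K'=\overline{\mathbb Q}(y)((t))$, and embed $F(s)$ in $\mathbb C_{K'}$ by
$$s=\sum_{j<i}\lambda_jt^{q_j}+y\,t^{q_i}.$$
This gives $F(s)=F(y)$ the Gauss norm in $y$, with residue field $\overline{\mathbb Q}(y)$. For each $f\in F(s)$ and all but finitely many $\lambda_i$, regardless of the later coefficients,
$$|f(a)|=|f|,\qquad\text{and }\ \overline{f(a)}=\bar f(\lambda_i)\ \text{ if }|f|\le1.\tag{5.2}$$
We now regard $\psi$ as a function over $\mathbb C_{K'}$.

(iv). Suppose that some $\psi^n(D(b,r))$ is not contained in $\overline D(0,1)$. Then either $b_n=\infty$, or the $j$th Taylor coefficient $f$ of $\psi^n$ at $b$ satisfies $|f|r^j>1$ for some $j\geq 0$. By (5.2), all but finitely many $\lambda_i$ work.

Otherwise $b$ is a Fatou point of $\psi$. Let $V_n$ be the maximal Fatou disk containing $b_n$.

(v). Suppose $V_m=V_{m+N}$ with $N\ge1$. We first find a point of $\mathbb P^1(F(s))$ outside $V_m$. If $\infty\in V_m$, then the complement of $V_m$ is the smallest closed disk containing $\mathcal J_\psi$. That disk is Galois invariant over the completion of $F(s)$. It contains the average of the conjugates of any of its algebraic points, and by density it contains a point of $F(s)$.

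We can therefore choose $g\in\mathrm{PGL}(2,F(s))$ with
$$\infty\notin g(V_m)\supset\overline D(0,1),\qquad g(b_m)=0,\qquad|g(b_{m+N})|<1.$$
By the Schwarz lemma, $g\psi^Ng^{-1}$ maps $\overline D(0,1)$ into itself. It can thus be written as $P/Q$, with integral coefficients, $\bar Q=1$, and $\bar P(0)=0$.

By (5.2), these properties persist at $s=a$ for all but finitely many $\lambda_i$. Then $D(0,1)$ maps into itself, so $b_m(a)$ and $b_{m+N}(a)$ lie in one Fatou disk. The test is passed.

(vi). Finally, suppose the $V_n$ are distinct. Since $K'$ is discretely valued, Theorem 4.2(a) gives $m$ and $N$ such that $\psi(V_n)=V_{n+1}$ for $n\ge m$, and $\psi^N$ fixes $\partial V_m$.

Let $g\in\mathrm{PGL}(2,F(s))$ send $b_m,b_{m+N},b_{m+2N}$ to $0,1,\infty$. These points lie in three different disks with boundary $\partial V_m$, so $g(\partial V_m)=\zeta(0,1)$. Hence $\chi=g\psi^Ng^{-1}$ has a nonconstant reduction $R$. Write $\chi=[P:Q]$ as in (A5), and let $G=\gcd(\bar P,\bar Q)$. By (A5), $R$ and $G$ satisfy the hypotheses of Lemma 5.1.

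Choose $\lambda_i$ of large height and degree, so that Lemma 5.1 applies and (5.2) holds for the coefficients of $P$ and $Q$. Then $\chi_a$ fixes $\zeta(0,1)$, and it maps each residue class along the orbit of $0$ onto the next. These classes are Fatou disks by (A2).

A strictly larger disk contains the fixed point $\zeta(0,1)$, and so cannot occur in a wandering sequence. Thus, if the maximal Fatou disks containing the $b_n(a)$ form a wandering sequence, infinitely many of them have the same boundary. By Lemma 1.3(a), the sequence is not exotic, and the test is passed. ∎

## Appendix. Standard facts

Except where another source is given, these facts can be found in [BR] and [Ben3]. Here $\phi$ is separable of degree $d\ge2$.

**(A1)** The image of a disk $D$ is either $\mathbf P$ or a disk with boundary $\phi(\partial D)$. The map $\phi$ is $d$-Lipschitz on $\mathbb H$ and sends finite trees to finite trees. If it is injective on a segment, with constant local degree $m$, it multiplies the length by $m$. If it is injective on $D$, then $\phi(D)$ is a disk and $\phi$ preserves $\varrho$ on the closure of $D$. If in addition $D=D(b,r)$ contains no pole, then $\phi(D)=D(\phi(b),|\phi'(b)|r)$.

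**(A2)** The set $\mathcal J_\phi$ is compact, and is either infinite or a single point of type II. It contains every fixed point of type II of local degree at least two. For a polynomial, it is the boundary of the filled Julia set. If an open set meets $\mathcal J_\phi$, then the union of its iterates omits at most two points, both classical. Moreover, $\mathcal J_\phi$ is the support of an invariant probability measure. Hence an open set with infinitely many pairwise disjoint iterates lies in $\mathcal F_\phi$.

**(A3)** If $\phi$ maps a disk $D$ into itself, then either $\phi:D\to D$ is bijective, or $D$ lies in the basin of an attracting fixed point.

**(A4)** If the residue characteristic is zero or exceeds $d$, then $\phi$ is tame. A tame function is injective on every disk without critical points [Fab]. The degree of a tame polynomial on a bounded open or closed disk is one more than the number of critical points in it, counted with multiplicity [Tru, §2].

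**(A5)** Write $\phi=[P:Q]$ with coprime forms whose largest coefficient has absolute value $1$. Then $\phi$ fixes $\zeta(0,1)$ if and only if its reduction is nonconstant. In that case, a residue class maps onto $\mathbf P$ if it corresponds to a common zero of $\bar P$ and $\bar Q$. Every other residue class maps onto the class prescribed by the reduction [Ben2, §2].

## References

[AC] M. Arfeux and G. Cui, Arbitrary large number of non trivial rescaling limits, arXiv:1606.09574.

[Bak] M. Baker, A finiteness theorem for canonical heights attached to rational maps over function fields, *J. Reine Angew. Math.* **626** (2009), 205–233.

[BR] M. Baker and R. Rumely, *Potential Theory and Dynamics on the Berkovich Projective Line*, Amer. Math. Soc., 2010.

[Ben1] R. Benedetto, Examples of wandering domains in $p$-adic polynomial dynamics, *C. R. Acad. Sci. Paris, Ser. I* **335** (2002), 615–620.

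[Ben2] R. Benedetto, Wandering domains and nontrivial reduction in non-archimedean dynamics, *Illinois J. Math.* **49** (2005), 167–193.

[Ben3] R. Benedetto, *Dynamics in One Non-Archimedean Variable*, Amer. Math. Soc., 2019.

[CS] G. Call and J. Silverman, Canonical heights on varieties with morphisms, *Compositio Math.* **89** (1993), 163–205.

[DM] L. DeMarco and C. McMullen, Trees and the dynamics of polynomials, *Ann. Sci. Éc. Norm. Supér.* **41** (2008), 337–383.

[Fab] X. Faber, Topology and geometry of the Berkovich ramification locus for rational functions, I, *Manuscripta Math.* **142** (2013), 439–474.

[Kiw] J. Kiwi, Puiseux series dynamics of quadratic rational maps, *Israel J. Math.* **201** (2014), 631–700.

[Luo] Y. Luo, On hyperbolic rational maps with finitely connected Fatou sets, arXiv:2004.02797.

[Riv] J. Rivera-Letelier, Irrational Fatou components in non-Archimedean dynamics, arXiv:2505.09383.

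[Sul] D. Sullivan, Quasiconformal homeomorphisms and dynamics, I, *Ann. of Math.* **122** (1985), 401–418.

[Tru] E. Trucco, Wandering Fatou components and algebraic Julia sets, *Bull. Soc. Math. France* **142** (2014), 411–464.
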